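\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Qc}{\mathcal{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{abstract}
We prove the degree formula of Zainoulline and Haution for the Euler characteristic, over any field, by an elementary induction on covers of prime degree. The proof needs neither the Riemann--Roch theorem nor characteristic classes, and it also applies to singular varieties.
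\end{abstract}

\title[Degree formula without Riemann--Roch]{The degree formula for the Euler characteristic without Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Let $f\colon Y\dashrightarrow X$ be a rational map between smooth connected projective varieties of dimension $d\geq1$ over a field. The degree formula for the Euler characteristic is the congruence
\[
\tau_{d-1}\cdot\chi(\Oc_Y)\equiv\deg f\cdot\tau_{d-1}\cdot\chi(\Oc_X)\pmod{n_X},
\]
where $n_X$ is the greatest common divisor of the degrees of the closed points of $X$, and $\tau_{d-1}$ is the Todd number \eqref{eq:todd}. It extends to correspondences, and provides a criterion for incompressibility.

The formula has been obtained in the following ways.
\begin{enumerate}[(a)]
\item Zainoulline \cite{Zai} deduced it from algebraic cobordism, and from Rost's degree formula, with restrictions on the characteristic.
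\item \label{it:haution} Haution \cite{Hau-deg} proved it over any field, and for correspondences, using the Riemann--Roch theorem and a result of Merkurjev \cite{Mer} on oriented cohomology theories.
\item \label{it:kollar} Koll\'ar \cite[Lemmas 5 and 34]{Kol} gave the simplest proof that we know. He applies the Riemann--Roch theorem to a class of rank zero, and uses Hirzebruch's computation of the denominators of the Todd class \cite[Lemma 1.7.3]{Hir}.
\end{enumerate}
Once these last two results are granted, \eqref{it:kollar} takes only a few lines. They carry the substance of the argument, since they produce the required zero-cycle as a polynomial in Chern classes.

Here we do without both of them, and without intersection theory. We show directly that
\[
n_X\quad\text{divides}\quad\tau_d\cdot\chi(\Oc_X)
\]
for every integral projective variety $X$ of dimension $d$, smooth or not; the degree formula follows at once. Working at a prime $p$, we use a Sylow subgroup to reduce to a finite flat cover $X\to S$ of degree $p$, with the statement already known for $S$. We then write down the powers $1,t,\dots,t^{p-1}$ of a general section $t$ of a twist of $\Oc_X$. Such a section is a scalar on a fibre only in codimension $p-1$, and this accounts for the exponent $[d/(p-1)]$ in the Todd number. The tools are d\'evissage, the Hilbert polynomial, and the Hilbert scheme of points. For singular varieties in positive characteristic, the divisibility answers a question left open in \cite{Kol} (see \S\ref{sect:singular}).

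The d\'evissage, and the passage from the divisibility to the degree formula, are those of \cite{Hau-deg} and \cite{Kol}. Induction on the dimension through covers of degree prime to $p$ appears in \cite[\S4]{Hau-int} and \cite{ELW}, where the covers come from Gabber's theorem on alterations. The Sylow argument is the usual one for $p$-special fields \cite[\S101]{EKM}, and flattening by a Hilbert scheme is classical \cite{Ray}. What we believe to be new is the induction along covers of degree $p$, and in particular Proposition~\ref{prop:cover}.

\section{Notations}

\subsection{Varieties}
The base field $k$ is arbitrary. By a \emph{variety} we mean a non-empty projective $k$-scheme, and by a \emph{subvariety} an integral closed subscheme.

\subsection{Index}
The \emph{index} $n_X$ of a variety $X$ is the greatest common divisor of the degrees of its closed points. It divides the degree of every finite closed subscheme of $X$, and it divides $n_Y$ whenever there is a morphism $Y\to X$.

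\subsection{Todd numbers}
For $d\geq0$ we set
\begin{equation}
\label{eq:todd}
\tau_d=\prod_{p\text{ prime}}p^{[d/(p-1)]},
\end{equation}
where the brackets denote the integer part. Thus $\tau_e$ divides $\tau_d$ for $e\leq d$, and $p\tau_e$ divides $\tau_d$ for $p$ prime and $e\leq d-p+1$.

\subsection{Euler characteristic and degree}
For a coherent sheaf $\Fc$ on a variety $X$, we write $\chi(\Fc)=\sum_i(-1)^i\dim_kH^i(X,\Fc)$. Let $f\colon Y\to X$ be a morphism of varieties, with $X$ integral. Its \emph{degree} $\deg f$ is the Euler characteristic, over $k(X)$, of the structure sheaf of the generic fibre. When $Y$ is integral and $\dim Y=\dim X$, this is $[k(Y):k(X)]$ if $f$ is dominant, and zero otherwise.

\subsection{D\'evissage}
We will use the following standard facts.

\begin{lemma}
\label{lemm:dev}
Let $X$ be a variety.
\begin{enumerate}[(i)]
\item If $\Fc$ is a coherent sheaf on $X$, then $\chi(\Fc)$ is an integral linear combination of the numbers $\chi(\Oc_W)$, for subvarieties $W\subset\Supp\Fc$.
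\item If $X$ is integral and $f\colon Y\to X$ is a morphism of varieties, then $\chi(\Oc_Y)-\deg f\cdot\chi(\Oc_X)$ is an integral linear combination of the numbers $\chi(\Oc_W)$, for subvarieties $W\subsetneq X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Grothendieck group of coherent sheaves on a variety is generated by the classes of the structure sheaves of its subvarieties \cite[Example 15.1.5]{Ful}. Applying this to the scheme-theoretic support of $\Fc$ gives (i). For (ii), write $\sum_i(-1)^i[R^if_*\Oc_Y]=\sum_Wa_W[\Oc_W]$. The ranks at the generic point show that $a_X=\deg f$, and $\chi$ takes the left-hand side to $\chi(\Oc_Y)$.
\end{proof}

\section{Covers of prime degree}
In this section $p$ is a fixed prime. For a variety $X$, consider the $\Zz_{(p)}$-module
\[
I(X)=\frac{n_X}{\tau_{\dim X}}\cdot\Zz_{(p)}\subset\Qq.
\]
We have $I(W)\subset I(X)$ whenever $W$ maps to $X$ and $\dim W\leq\dim X$. Let us call an integral variety $X$ \emph{good} if $\chi(\Oc_X)\in I(X)$. We aim to show that all integral varieties are good.

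\begin{lemma}
\label{lemm:sylow}
Let $K/E$ be a finite field extension of degree divisible by $p$. Then there are a finite extension $L/K$ of degree prime to $p$, and a field $F$ such that $E\subset F\subset L$ and $[L:F]=p$.
\end{lemma}
\begin{proof}
If $K/E$ is inseparable of characteristic $p$, then $K$ is obtained from the separable closure of $E$ in $K$ by successively adjoining $p$-th roots. We take $L=K$, and for $F$ the preceding field in this tower.

Otherwise, the normal closure $N$ of $K/E$ has inseparable degree prime to $p$. The orders of $\Aut(N/K)\subset\Aut(N/E)$ then have the same $p$-adic valuations as $[N:K]$ and $[N:E]$. Hence a Sylow $p$-subgroup $P$ of the first group is not a Sylow subgroup of the second, and so has index $p$ in some subgroup $P'$ of $\Aut(N/E)$. We take $L=N^P$ and $F=N^{P'}$.
\end{proof}

\begin{lemma}
\label{lemm:model}
Let $X$ be an integral variety, and $k\subset E\subset k(X)$ a subfield such that $[k(X):E]$ is finite and divisible by $p$. Then there are dominant morphisms of integral varieties $X\leftarrow X'\to S$ such that $[k(X'):k(X)]$ is finite and prime to $p$, the morphism $X'\to S$ is finite and flat of degree $p$, and $E\subset k(S)$ inside $k(X')$.
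\end{lemma}
\begin{proof}
Apply Lemma~\ref{lemm:sylow} to $K=k(X)$. Since $p\nmid[L:K]$, the field $F$ does not contain $K$, so that $L=KF$. Thus $\Spec L$ is a closed point of degree $p$ of $X_F$.

The families of closed subschemes of $X$ which are finite and flat of degree $p$ over their base are classified by a projective $k$-scheme $\Hilb^p(X)$ \cite{Gro}, of which we have just found an $F$-point. Choose an integral variety $S$ with function field $F$. Replacing $S$ by the closure of a graph, we may assume that this $F$-point extends to a morphism $S\to\Hilb^p(X)$. The corresponding family $X'\subset X\times S$ is flat over $S$ with generic fibre $\Spec L$, hence is integral with function field $L$.
\end{proof}

\begin{proposition}
\label{prop:cover}
Assume that $k$ is infinite. Let $f\colon X\to S$ be a finite flat morphism of degree $p$ between integral varieties of dimension $d$. If $S$ and all integral varieties of dimension $<d$ are good, then $X$ is good.
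\end{proposition}
\begin{proof}
The fibres of $f$ over closed points show that $n_X$ divides $p\cdot n_S$, whence
\begin{equation}
\label{eq:pI}
p\cdot I(S)\subset I(X).
\end{equation}
Let $\Ac=f_*\Oc_X$, a locally free $\Oc_S$-algebra of rank $p$, and let $\Oc_S(1)$ be very ample. Choose $n$ so large that $\Ac(n)$ is globally generated. Since $j\mapsto\chi(\Oc_S(j))$ is a polynomial with rational coefficients, we may also take $n$ so divisible that
\begin{equation}
\label{eq:hilb}
\chi(\Oc_S(-in))\equiv\chi(\Oc_S)\pmod{n_X}\quad\text{for all }i\in\Zz.
\end{equation}

For $t\in V=H^0(S,\Ac(n))$, let $Z_t\subset S$ be the closed set of points at which $t$ is a scalar, that is, lies in the line subbundle $\Oc_S(n)\subset\Ac(n)$. Since $V$ generates $\Ac(n)$, the pairs $(s,t)$ with $s\in Z_t$ form a subbundle of corank $p-1$ of the trivial bundle $S\times V$. Projecting it to $V$, we see that for general $t$ the set $Z_t$ is empty or has dimension $\leq d-p+1$. As $k$ is infinite, we may fix such a $t$. Consider the morphism
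\[
(1,t,\dots,t^{p-1})\colon\bigoplus_{i=0}^{p-1}\Oc_S(-in)\longrightarrow\Ac,
\]
and its cokernel $\Qc$. An extension of prime degree is generated by any element outside the ground field. So this morphism is bijective at each point $s\notin Z_t$ such that $\Ac\otimes k(s)$ is a field. The generic point is one of these. The morphism is therefore injective, $\dim\Supp\Qc<d$, and by \eqref{eq:hilb}
\[
\chi(\Oc_X)\equiv p\cdot\chi(\Oc_S)+\chi(\Qc)\pmod{n_X}.
\]
Now $n_X\in I(X)$, and $p\cdot\chi(\Oc_S)\in I(X)$ by \eqref{eq:pI}. By Lemma~\ref{lemm:dev}(i), it remains to show that $\chi(\Oc_W)\in I(X)$ for every subvariety $W\subset\Supp\Qc$. We do so by induction on $\dim W$.

If $W\subset Z_t$, then $\dim W\leq d-p+1$, so that
\[
\chi(\Oc_W)\in I(W)\subset p\cdot I(S)\subset I(X).
\]
Otherwise, the algebra $\Ac\otimes k(W)$ is not a field, and so has a residue field of degree $e<p$ over $k(W)$. This gives a subvariety $W'\subset X$ mapping finitely onto $W$ with degree $e$. As $\dim W'<d$, we have $\chi(\Oc_{W'})\in I(W')\subset I(X)$. Lemma~\ref{lemm:dev}(ii) and the induction hypothesis yield $e\cdot\chi(\Oc_W)\in I(X)$, and $e$ is invertible in $\Zz_{(p)}$.
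\end{proof}

\section{The Euler characteristic}

\begin{theorem}
\label{th:index}
If $X$ is an integral variety of dimension $d$, then $n_X$ divides $\tau_d\cdot\chi(\Oc_X)$.
\end{theorem}
\begin{proof}
We may assume that $k$ is infinite, by passing to a rational function field $k(u)$. Indeed this preserves $\chi$, and $n_X$ divides the degree of any closed point of $X_{k(u)}$, because the closure of that point in $X\times\Aa^1$ is finite and flat over $\Aa^1$.

Fix a prime $p$; we must show that $X$ is good. Write $k(X)$ as an extension of finite degree $m$ of a purely transcendental field $E=k(x_1,\dots,x_d)$. We use induction on $d$ and, for fixed $d$, on the $p$-adic valuation of $m$.

Some open subscheme of $X$ is finite and flat of degree $m$ over a dense open subscheme of $\Aa^d$. The fibre over a rational point shows that $n_X$ divides $m$. Hence if $p\nmid m$, then $\Zz\subset I(X)$ and $X$ is good.

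If $p\mid m$, take $X\leftarrow X'\to S$ as in Lemma~\ref{lemm:model}, and let $e=[k(X'):k(X)]$. The degree $[k(S):E]=em/p$ has smaller valuation than $m$, so $S$ is good. By Proposition~\ref{prop:cover} we have $\chi(\Oc_{X'})\in I(X')\subset I(X)$. The proper subvarieties of $X$ being good, Lemma~\ref{lemm:dev}(ii) gives $e\cdot\chi(\Oc_X)\in I(X)$, and $e$ is prime to $p$.
\end{proof}

\begin{proposition}
\label{prop:morphism}
Let $f\colon Y\to X$ be a morphism of varieties, with $X$ integral of dimension $d\geq1$. Then
\[
\tau_{d-1}\cdot\chi(\Oc_Y)\equiv\deg f\cdot\tau_{d-1}\cdot\chi(\Oc_X)\pmod{n_X}.
\]
\end{proposition}
\begin{proof}
For a subvariety $W\subsetneq X$, Theorem~\ref{th:index} shows that $n_W$, and hence $n_X$, divides $\tau_{d-1}\cdot\chi(\Oc_W)$. Now apply Lemma~\ref{lemm:dev}(ii).
\end{proof}

Let $X$ and $Y$ be integral varieties of dimension $d$. A \emph{correspondence} $\gamma\colon Y\leadsto X$ is the class of a cycle on $Y\times X$. The multiplicities $\mult\gamma$ and $\mult{}^t\gamma$ of $\gamma$ and of its transpose are additive in $\gamma$. On the class of a subvariety $\Gamma$ they take the values $\deg(\Gamma\to Y)$ and $\deg(\Gamma\to X)$ if $\dim\Gamma=d$, and they vanish otherwise. The next two statements contain \cite[Theorem 3.4 and Corollary 3.5]{Hau-deg}, where $X$ and $Y$ are smooth.

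\begin{theorem}
\label{th:corr}
Let $X$ and $Y$ be integral varieties of dimension $d\geq1$. Every correspondence $\gamma\colon Y\leadsto X$ satisfies
\[
\mult\gamma\cdot\tau_{d-1}\cdot\chi(\Oc_Y)\equiv\mult{}^t\gamma\cdot\tau_{d-1}\cdot\chi(\Oc_X)\pmod{\gcd(n_X,n_Y)}.
\]
\end{theorem}
\begin{proof}
By additivity, take for $\gamma$ the class of a subvariety $\Gamma$ of dimension $d$. By Proposition~\ref{prop:morphism}, both sides are congruent to $\tau_{d-1}\cdot\chi(\Oc_\Gamma)$.
\end{proof}

The degree of a rational map $Y\dashrightarrow X$ is that of the projection to $X$ from the closure of its graph.

\begin{corollary}
Let $f\colon Y\dashrightarrow X$ be a rational map between integral varieties of dimension $d\geq1$, with $Y$ regular. Then
\[
\tau_{d-1}\cdot\chi(\Oc_Y)\equiv\deg f\cdot\tau_{d-1}\cdot\chi(\Oc_X)\pmod{n_X}.
\]
\end{corollary}
\begin{proof}
Theorem~\ref{th:corr} applies to the closure of the graph of $f$, so it suffices to see that $n_X$ divides $n_Y$. This is the Lang--Nishimura argument. A regular system of parameters at a closed point $y\in Y$ gives a chain of fields from $k(Y)$ to $k(y)$, each of which is the residue field of a discrete valuation on the previous one. Since $X$ is proper, its $k(Y)$-point $f$ specializes along this chain to a $k(y)$-point.
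\end{proof}

\section{Remarks and consequences}

\subsection{The prime two}
When $p=2$, the section $t$ is not needed. All proper subvarieties $W$ of $S$ then satisfy $I(W)\subset2\cdot I(S)$, and Proposition~\ref{prop:cover} follows directly from \eqref{eq:pI} and Lemma~\ref{lemm:dev}(ii).

\subsection{Singular varieties}
\label{sect:singular}
Lemma~\ref{lemm:dev} holds for proper $k$-schemes, with the same proof. By Chow's lemma and induction on the dimension, so does Theorem~\ref{th:index}. Therefore, for any coherent sheaf $\Fc$ on a proper $k$-scheme $X$,
\[
\dim\Supp\Fc\leq d\quad\Longrightarrow\quad n_X\text{ divides }\tau_d\cdot\chi(\Fc).
\]
This establishes the necessity of the second condition in \cite[Problem 29]{Kol}, which is proved there in characteristic zero by resolution of singularities. The $p$-primary part was known when $p$ differs from the characteristic or $d<p(p-1)$ \cite{Hau-int}, and when $p=2$ and $d\leq3$ \cite{Hau-det}. The conjecture of \cite{Hau-int} on the Chern character with values in Chow groups is stronger, and we do not prove it.

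\subsection{Degree formula for $K$-theory}
The proof \eqref{it:haution} passes through the following statement \cite[Theorem 2.5]{Hau-deg}, which is derived there from Merkurjev's result. We have not needed it, but it also has a direct proof. The use of Bertini's theorem below is similar to that made for line bundles in \cite[\S3]{Pap}.

\begin{proposition}
Let $X$ be a smooth connected quasi-projective $k$-scheme of dimension $d$, and $f\colon Y\to X$ a projective morphism. Let $B\subset K_0(X)$ be the subgroup generated by the classes $g_*[\Oc_Z]$, with $g\colon Z\to X$ projective and $Z$ smooth of dimension $d-1$. Then $f_*[\Oc_Y]-\deg f\cdot[\Oc_X]\in B$.
\end{proposition}
\begin{proof}
This class has rank zero, so it suffices to show that $[V]-\rank V\in B$ for vector bundles $V$ generating $K_0(X)$. Let $\pi\colon\Pp(V)\to X$ be the bundle of rank one quotients of $V$. We may assume that $\Oc_{\Pp(V)}(1)$ is very ample. Indeed, if $M$ is a very ample line bundle on $X$, this holds for $V\otimes M^{\otimes n}$ with $n\geq n_0$; and $1$ is an integral combination of the classes $[M]^n$ with $n\geq n_0$, because $1-[M]$ is nilpotent.

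Let $r=\rank V$, and consider the nilpotent class $h=1-[\Oc(-1)]$ on $\Pp(V)$. We have $[\Oc(1)]=\sum_{j\geq0}h^j$ and $\pi_*[\Oc(1)]=[V]$. Also $\pi_*(h^j)=1$ for $j<r$, since $\pi_*[\Oc(-i)]=0$ for $0<i<r$. Thus
\[
[V]-r=\sum_{j\geq r}\pi_*(h^j).
\]
If $k$ is infinite, Bertini's theorem gives $h^j=[\Oc_{Z_j}]$ for a smooth linear section $Z_j$, which is empty or of pure dimension $d+r-1-j$. Taking $Z=Z_j\times\Pp^{j-r}$ shows that $\pi_*(h^j)\in B$. If $k$ is finite, such a section exists over the extension of degree $e$ for all large $e$. Then $e\cdot\pi_*(h^j)\in B$, and we conclude using two consecutive values of $e$.
\end{proof}

\begin{thebibliography}{EKM08}

\bibitem[EKM08]{EKM}
R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. 56, 2008.

\bibitem[ELW15]{ELW}
H.~Esnault, M.~Levine and O.~Wittenberg, \emph{Index of varieties over Henselian fields and Euler characteristic of coherent sheaves}, J. Algebraic Geom. 24 (2015), 693--718.

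\bibitem[Ful98]{Ful}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Gro61]{Gro}
A.~Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki 1960/61, exp.~221.

\bibitem[Hau12]{Hau-int}
O.~Haution, \emph{Integrality of the Chern character in small codimension}, Adv. Math. 231 (2012), 855--878.

\bibitem[Hau13a]{Hau-deg}
O.~Haution, \emph{Degree formula for the Euler characteristic}, Proc. Amer. Math. Soc. 141 (2013), 1863--1869. Statements are numbered as in the preprint arXiv:1103.4076.

\bibitem[Hau13b]{Hau-det}
O.~Haution, \emph{Detection by regular schemes in degree two}, arXiv:1307.5628.

\bibitem[Hir66]{Hir}
F.~Hirzebruch, \emph{Topological methods in algebraic geometry}, third edition, Springer, 1966.

\bibitem[Kol13]{Kol}
J.~Koll\'ar, \emph{Esnault-Levine-Wittenberg indices}, arXiv:1312.3923.

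\bibitem[Mer02]{Mer}
A.~Merkurjev, \emph{Algebraic oriented cohomology theories}, Contemp. Math. 300 (2002), 171--193.

\bibitem[Pap07]{Pap}
G.~Pappas, \emph{Integral Grothendieck-Riemann-Roch theorem}, Invent. Math. 170 (2007), 455--481.

\bibitem[Ray72]{Ray}
M.~Raynaud, \emph{Flat modules in algebraic geometry}, Compositio Math. 24 (1972), 11--31.

\bibitem[Zai10]{Zai}
K.~Zainoulline, \emph{Degree formula for connective $K$-theory}, Invent. Math. 179 (2010), 507--522.

\end{thebibliography}

\end{document}
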